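\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Def}{Definition}
\newtheorem{Rque}[Thm]{Remark}
\newtheorem{Exam}{Example}

\def\cit{{\mathbb C}}
\def\qit{{\mathbb Q}}
\def\pit{{\mathbb P}}
\def\zit{{\mathbb Z}}
\def\0{{\mathcal O}}
\def\T{{\mathcal T}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}

\title{Poisson resolutions and alterations by orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove two desingularization theorems for Poisson varieties of any dimension. A generically symplectic variety with logarithmic poles has an orbifold Poisson resolution if and only if its symplectic locus has one. A Poisson variety of rank two with algebraic leaves has a Poisson alteration whose only singularities are quotient singularities and families of rational double points, and in dimension three the latter can be removed. On the other hand, we construct a projective Poisson threefold with no Poisson alteration by an orbifold. We also show that every crepant resolution is Poisson.
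\end{abstract}

\section{Definitions and introduction}

Varieties are complex, irreducible and quasi-projective. Poisson varieties are assumed normal, which is harmless because a Poisson structure lifts to the normalization \cite{Ka1}. We view the structure as a bivector $\theta$ on the smooth part, and its {\em rank} is the rank at a general point. A {\em Casimir} is a rational function whose bracket with every function vanishes. We say that $\theta$ has {\em algebraic leaves} if the field of Casimirs has transcendence degree $\dim X-\mathrm{rank}\,\theta$. For singularities of pairs we follow \cite{KM}.

\begin{Def}
(i) A {\bf Poisson alteration} of $(X,\theta)$ is a proper, surjective, generically finite morphism $Z\to X$ from an irreducible normal complex space, such that the pull-back of $\theta$ has no pole on $Z$. It is a {\bf Poisson modification} if it has degree one.

(ii) An {\bf orbifold} is a complex space with quotient singularities. An {\bf orbifold Poisson resolution} is a projective Poisson modification by an orbifold.
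\end{Def}

The smooth charts of an orbifold can be taken \'etale in codimension one. So a Poisson orbifold is the coarse space of a smooth Poisson stack.

Poisson resolutions were introduced by B.~Fu \cite{Fu}. He proved that they exist for normal surfaces and for symmetric products of smooth surfaces. He also proved that for a symplectic variety in the sense of A.~Beauville \cite{Bea} they are the same as symplectic resolutions. Hence Hironaka's theorem fails for Poisson varieties, and the basic question is whether symplectic singularities are the only reason. The strongest general result known to us is due to Lapointe, Matviichuk, Pym and Zupancic \cite{LMPZ}. For Poisson subvarieties of a smooth threefold, they reduce the singularities to two explicit types by weighted blowups, one type being the rational double points. They leave open the higher-dimensional case and the construction of global Poisson alterations.

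We answer the basic question for two classes of varieties, in all dimensions. Here is the first. Let $\dim X=2n$, let $\theta$ have rank $2n$, and let $D$ be the zero divisor of $\theta^n$, so that $K_X+D\sim0$.

\begin{Def}
The variety $X$ is {\bf log symplectic} if $(X,D)$ is log canonical. Its {\bf symplectic locus} $X^s$ is the open set on which $(X,D)$ is klt.
\end{Def}

The first condition means that the $2$-form $\omega=\theta^{-1}$ has logarithmic poles on a log resolution, and $X^s$ is the largest open subset that is a symplectic variety (Lemma \ref{logform}). The singularities of $X$ outside $X^s$ need not be rational. We show that they never obstruct an orbifold resolution. Every $\qit$-factorial projective crepant modification $U$ of $X^s$ extends to a Poisson modification of $X$ which, up to finite abelian quotients, has only the singularities of $U$ (Theorem \ref{main}).

The second class consists of the structures of rank two with algebraic leaves, with no condition on the singularities or on the poles. After a projective Poisson alteration, only quotient singularities and families of rational double points remain (Theorem \ref{ranktwo}). For threefolds we obtain an alteration by an orbifold (Corollary \ref{three}). The hypothesis on the leaves cannot be dropped there: the Poisson version of de Jong's theorem is false for projective threefolds, even with orbifolds allowed (Theorem \ref{counter}).

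We do not solve the resolution problem for all Poisson varieties. In particular, generically symplectic varieties with poles of higher order remain open from dimension four on.

The tools are the minimal model program and the extension theorem of Greb, Kebekus, Kov\'acs and Peternell \cite{GKKP}. The main point is Proposition \ref{product}, where the residues of $\omega$ produce vector fields transverse to the boundary of a dlt model. Splitting off smooth factors by vector fields goes back to Zariski's lemma. In Poisson geometry it underlies Weinstein's splitting theorem and D.~Kaledin's product decomposition \cite{Ka2}. The argument in rank two is modelled on the construction of Kulikov models of surfaces through the semistable minimal model program.

The paper is organized as follows.

$\bullet$ Section 2 treats crepant resolutions and products, which settles two questions of \cite{Fu}.

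$\bullet$ Section 3 describes dlt models along their boundary.

$\bullet$ Section 4 proves the resolution theorem for log symplectic varieties.

$\bullet$ Section 5 deals with alterations in rank two.

\section{Crepant resolutions}

We use the following form of \cite[Theorems 1.4 and 1.5]{GKKP}.

\begin{Thm}\label{ext}
Let $(X,D)$ be a log canonical pair with $D$ reduced. Let $\eta$ be a rational differential form on $X$ which, in codimension one, is regular outside $D$ and logarithmic along $D$. Then on any log resolution $\eta$ is logarithmic, and its poles lie over the non-klt locus of $(X,D)$.
\end{Thm}

Fu asks whether a crepant resolution can fail to lift a Poisson structure \cite[Section 4]{Fu}. The extension theorem rules this out.

\begin{Prop}
Let $X$ be a normal variety with $K_X$ $\qit$-Cartier, and let $Z\to X$ be a crepant resolution. Then every polyvector field on the smooth part of $X$ extends to $Z$. In particular, every Poisson structure on $X$ lifts to $Z$.
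\end{Prop}
\begin{proof}
The statement is local on $X$, so we can form the index one cover $X'\to X$. The induced cover $Z'\to Z$ is defined by a trivialization of a power of the line bundle $\0_Z(K_Z)$, hence is \'etale. The variety $X'$ is canonical, and a generator $v$ of $\0_{X'}(K_{X'})$ pulls back to a volume form on $Z'$ without zeros. A polyvector field $\sigma$ lifts to the smooth part of $X'$. The contraction $i_\sigma v$ is regular on $Z'$ by Theorem \ref{ext}. So $\sigma$ is regular on $Z'$, and therefore on $Z$.
\end{proof}

Thus a product of crepant resolutions lifts all Poisson structures. Fu also asks whether the property of lifting all Poisson structures is always stable under products. It is not.

\begin{Exam}\rm
Let $S=\pit(1,1,3)$. Every Poisson structure on $S$ lifts to the minimal resolution, and vanishes there along the $(-3)$-curve $C$, since $-K\cdot C<0$. By \cite[Corollary 2.2]{Fu}, it lifts further to the blowup $\tilde S$ of a point $p\in C$. The action of $SL_2$ gives a vector field $v$ with $v(p)\ne0$, which acquires a pole on $\tilde S$. Let $v_1,v_2$ be the copies of $v$ on the two factors of $S\times S$. Then $v_1\wedge v_2$ is a Poisson structure that does not lift to $\tilde S\times\tilde S$.
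\end{Exam}

\begin{Lem}\label{logform}
Let $\theta$ have rank $2n=\dim X$, and put $\omega=\theta^{-1}$.

(i) $X$ is log symplectic if and only if $\omega$ is logarithmic on a log resolution of $(X,D)$. In this case $X^s$ is the largest open subset of $X$ that is a symplectic variety.

(ii) Suppose that $X$ is log symplectic, and let $E$ be a prime divisor over $X$. Assume that $a(E,X,D)=-1$, or that $a(E,X,D)=0$ and the center of $E$ meets $X^s$. Then $\theta$ has no pole along $E$.
\end{Lem}
\begin{proof}
We have $a(E,X,D)=\ord_E\omega^n$ for every $E$. So $(X,D)$ is log canonical if $\omega$ is logarithmic on a log resolution, and it is klt on any open subset that is a symplectic variety.

Conversely, if $(X,D)$ is log canonical, then $D$ is reduced. By the Pfaffian formula for the inverse of a skew matrix, $\omega$ has simple poles along $D$. As $\omega$ is closed, they are logarithmic. Theorem \ref{ext} now gives (i).

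In the first case of (ii), $\omega$ is a nondegenerate logarithmic form at the generic point of $E$. In the second case it is regular and nondegenerate there. In both cases its inverse is regular.
\end{proof}

\section{Boundary strata}

The first lemma is standard and does not involve a Poisson structure.

\begin{Lem}\label{cover}
Let $(Y,\Delta)$ be a $\qit$-factorial dlt pair with $\Delta$ reduced, and let $\Delta_1,\dots,\Delta_r$ be the components through a point $y$. After shrinking $Y$, there is a finite abelian Galois cover $q:Y'\to Y$ with the following properties.

(i) $q$ is \'etale over $Y\setminus\Delta$ and over the smooth part of $Y$.

(ii) $q^*\Delta_i=\dv(x_i)$ for functions $x_i$, and $(Y',q^*\Delta)$ is dlt.

(iii) For $I\subset\{1,\dots,r\}$, the subscheme $S_I=\{x_i=0,\ i\in I\}$ is normal and klt, of pure codimension $|I|$.

If the $\Delta_i$ are Cartier, one can take $Y'=Y$.
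\end{Lem}
\begin{proof}
Write $m\Delta_i=\dv(g_i)$ near $y$. Let $Y'$ be the normalization of $Y$ in the field obtained by adjoining roots $x_i=g_i^{1/m}$. Near a smooth point or a point outside $\Delta$, each $g_i$ is a unit times an $m$-th power. This gives (i).

So the pair upstairs has simple normal crossings (snc) over the snc locus of $(Y,\Delta)$. Positivity of log discrepancies is preserved by crepant finite covers \cite[5.20]{KM}, so the pair is dlt.

By \cite[Theorem 4.16]{Ko2}, the components of $S_I$ are normal lc centers of codimension $|I|$. They are disjoint. Indeed, the intersection of two of them would be a union of lc centers, so it would meet the preimage of the snc locus, where $S_I$ is smooth. Since $Y'$ is Cohen--Macaulay, so is $S_I$. Being generically reduced, it is reduced, hence normal. By repeated adjunction, $S_I$ is dlt with the boundary cut out by the remaining $x_j$. This boundary is Cartier, so $S_I$ is klt.
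\end{proof}

In general $Y'$ is a nontrivial deformation of its smallest stratum. A symplectic form forces this deformation to be trivial.

\begin{Prop}\label{product}
In Lemma \ref{cover}, suppose that $Y$ is log symplectic and that $\Delta$ is the zero divisor of $\theta^n$. Let $y'$ lie over $y$, and put $T=S_{\{1,\dots,r\}}$. Then there is an isomorphism of analytic germs
$$(Y',y')\simeq(\cit^r,0)\times(T,y')$$
under which $q^*\Delta$ is the pull-back of the union of the coordinate hyperplanes. In particular, $(Y',y')$ is isomorphic to the germ of $Y\setminus\Delta$ at some point.
\end{Prop}
\begin{proof}
Put $\Delta'=q^*\Delta$ and $S_i=\{x_i=0\}$. Shrink $Y'$ around $y'$ so that all the $S_I$ are irreducible. Let $Y'_0$ be the snc locus of $(Y',\Delta')$. On $Y'_0$ the form $\omega$ is logarithmic and $\omega^n$ generates $\0(K_{Y'}+\Delta')$. So contraction with $\omega$ is an isomorphism
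\begin{equation}\label{iso}
\T(-\log\Delta')\longrightarrow\Omega^1(\log\Delta')\qquad\text{on }Y'_0.
\end{equation}

Fix $i$. The divisor $S_i$ is normal and Cartier, and each $S_i\cap S_j$ is reduced. Hence $Y'_0$ contains every codimension one point of $S_i$. Consider the residue
$$\alpha_i=(i_{x_i\partial_{x_i}}\omega)|_{S_i}.$$
It is a closed $1$-form on $S_i\cap Y'_0$, with logarithmic poles along the $S_i\cap S_j$. Its residues $b_{ij}$ along these divisors are constant. Therefore
$$\gamma_i=\alpha_i-\sum_{j\ne i}b_{ij}\frac{dx_j}{x_j}$$
is a closed regular form on the smooth part of $S_i$.

We claim that $\gamma_i$ is exact near $y'$. As $S_i$ is klt, $\gamma_i$ extends to a resolution $\rho:\tilde S_i\to S_i$ by Theorem \ref{ext}. Klt singularities are rational, so $R^1\rho_*\0=0$, and the exponential sequence gives $R^1\rho_*\zit=0$. Hence $\gamma_i$ has a holomorphic primitive near $\rho^{-1}(y')$. It descends to $S_i$ by normality, which proves the claim.

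Extend this primitive to a holomorphic function $h_i$ on a neighborhood of $y'$ in $Y'$. Using (\ref{iso}), define a logarithmic vector field $\xi_i$ by
$$i_{\xi_i}\omega=dh_i+\sum_{j\ne i}b_{ij}\frac{dx_j}{x_j}.$$
The right side and $i_{x_i\partial_{x_i}}\omega$ have the same image in $\Omega^1(\log\Delta')|_{S_i}$, namely $\alpha_i$. So in local coordinates along $S_i\cap Y'_0$ we have
$$\xi_i-x_i\partial_{x_i}\in x_i\,\T(-\log\Delta').$$
It follows that $\delta_i=\xi_i/x_i$ is holomorphic on $Y'_0$ near $y'$. The same is true of the functions $(\delta_i(x_i)-1)/x_i$ and $\delta_i(x_j)/x_j$, $j\neq i$. The complement of $Y'_0$ has codimension at least two and $Y'$ is normal. So $\delta_i$ is a holomorphic vector field on a whole neighborhood of $y'$, and
$$\delta_i(x_i)\in1+(x_i),\qquad \delta_i(x_j)\in(x_j)\quad(j\ne i).$$

Embed the germ in a manifold and extend $\delta_1$ and $x_1$ to it. The flow of $\delta_1$ is transverse to $\{x_1=0\}$, and it preserves $Y'$ and the $S_j$ with $j\ne1$. So $(s,p)\mapsto\exp(s\delta_1)p$ is an isomorphism of germs $\cit\times S_1\to Y'$ that takes $\cit\times(S_1\cap S_j)$ to $S_j$. The fields $\delta_2,\dots,\delta_r$ are tangent to $S_1$, so we can repeat the argument on $S_1$. After $r$ steps we obtain the product decomposition.

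Finally, the germ of $\cit^r\times T$ at $(0,y')$ is isomorphic to its germ at $((\epsilon,\dots,\epsilon),y')$. For small $\epsilon\neq0$ this point lies outside $\Delta'$, where $q$ is \'etale.
\end{proof}

\section{Log symplectic varieties}

We need three results of the minimal model program (MMP).

(a) A log canonical pair has a {\em dlt modification}. This is a projective crepant birational morphism from a $\qit$-factorial dlt pair, all of whose exceptional divisors have coefficient one \cite[1.34--1.36]{Ko2}.

(b) Given finitely many exceptional divisors of discrepancy $\le0$ over a klt pair, there is a projective $\qit$-factorial modification that extracts exactly these \cite[Corollary 1.4.3]{BCHM}.

(c) For a $\qit$-factorial klt pair, projective and birational over a base, the relative MMP with scaling ends with a minimal model \cite[Corollary 1.4.2]{BCHM}.

\begin{Thm}\label{main}
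Let $X$ be a log symplectic variety. Let $U\to X^s$ be a projective crepant birational morphism with $U$ normal and $\qit$-factorial. Then there is a projective Poisson modification $\pi:Y\to X$ with the following properties.

(i) $\pi^{-1}(X^s)=U$, and $Y\setminus U$ is the zero divisor $\Delta$ of $\theta^n$ on $Y$.

(ii) Every analytic germ of $Y$ is the quotient of a germ $\cit^r\times T$ by a finite abelian group, and $\Delta$ is the image of the coordinate hyperplanes of $\cit^r$.

(iii) Each of these germs $\cit^r\times T$ is isomorphic to a germ of $U$.
\end{Thm}
\begin{proof}
Put $N=X\setminus X^s$. It suffices to construct a $\qit$-factorial dlt pair $(Y,\Delta)$, projective and crepant over $(X,D)$, such that $\Delta$ is reduced and
$$Y\setminus\Delta=\pi^{-1}(X^s)=U.$$
Indeed, Lemma \ref{logform}(ii) then applies to every prime divisor on $Y$, so $\theta$ lifts. Crepancy says that $\Delta$ is the zero divisor of $\theta^n$, and (ii) and (iii) follow from Proposition \ref{product}.

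Start with a dlt modification $(Y_0,\Delta_0)$ of $(X,D)$. The pair $(Y_0,\frac12\Delta_0)$ is klt. Over $X^s$, the divisor $\Delta_0$ is empty and $Y_0\to X$ is small. So the exceptional divisors of $U\to X^s$ have discrepancy zero for $(Y_0,\frac12\Delta_0)$. Extract them by (b). We get a $\qit$-factorial model $Y_1$ which, over $X^s$, is isomorphic to $U$ in codimension one. If $\Delta_1$ is the strict transform of $\Delta_0$, then $(Y_1,\Delta_1)$ is crepant over $(X,D)$ and $(Y_1,\frac12\Delta_1)$ is klt. The next two steps extract no divisors, so the first property persists, and the MMP preserves the second.

Choose an effective ample divisor on $U$, and let $A$ be the closure of its transform on $Y_1$. For small rational $\epsilon>0$, run the MMP for $K_{Y_1}+\frac12\Delta_1+\epsilon A$ over $X$, with output $(Y_2,\Delta_2)$. Over $X^s$, the variety $U$ is both a minimal model and the canonical model of this divisor. So the part of $Y_2$ over $X^s$ maps to $U$ by a small morphism. As $U$ is $\qit$-factorial, this morphism is an isomorphism.

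Next run the MMP for $K_{Y_2}+\frac12\Delta_2\sim_\qit-\frac12\Delta_2$ over $X$, with output $(Y_3,\Delta_3)$. Every curve contracted in this process meets the boundary, hence lies over $N$. So nothing changes over $X^s$. Now $-\Delta_3$ is nef over $X$, so every fiber is contained in $\Delta_3$ or disjoint from it \cite[3.39]{KM}. The pair $(Y_3,\Delta_3)$ is klt outside $\Delta_3$ and crepant over $(X,D)$. Hence every fiber over $N$ meets $\Delta_3$. This shows that $Y_3\setminus\Delta_3=U$.

Finally let $(Y,\Delta)$ be a dlt modification of $(Y_3,\Delta_3)$. Since $Y_3$ is $\qit$-factorial, the exceptional locus is a divisor. It is contained in $\Delta$ and lies over $\Delta_3$. So $Y\setminus\Delta=U$, as required.
\end{proof}

\begin{Cor}\label{criterion}
A log symplectic variety $X$ has an orbifold Poisson resolution if and only if $X^s$ has a projective crepant modification by an orbifold. Every projective symplectic resolution of $X^s$ extends to an orbifold Poisson resolution of $X$, on whose charts the zero divisor of $\theta^n$ has normal crossings.
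\end{Cor}
\begin{proof}
Let $Z\to X$ be a Poisson modification. Over $X^s$, the divisor of $\theta^n$ on $Z$ is effective, and so is its negative, because $X^s$ has canonical singularities. So $Z$ is crepant over $X^s$.

Conversely, let $U\to X^s$ be a projective crepant modification by an orbifold. Then $U$ is $\qit$-factorial and Theorem \ref{main} applies. A finite quotient of a quotient singularity is a quotient singularity, so $Y$ is an orbifold. If $U$ is smooth, then so are the germs $T$.
\end{proof}

In particular an orbifold Poisson resolution exists whenever $X^s$ is smooth. Without any hypothesis on $X^s$, we get the following.

\begin{Cor}
Every log symplectic variety has a projective Poisson modification whose germs are finite abelian quotients of terminal symplectic germs. It is an orbifold outside a closed subset of codimension at least four.
\end{Cor}
\begin{proof}
Take for $U$ a $\qit$-factorial terminalization of $X^s$, which exists by (b). A terminal symplectic variety is smooth outside codimension four \cite{Nam}.
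\end{proof}

Orbifolds cannot be replaced by manifolds in Corollary \ref{criterion}.

\begin{Exam}\rm
Let $\pm1$ act on $\cit^6$ by $(u,x,y)\mapsto(-u,-x,y)$, where $u\in\cit^4$. Let $X$ be the quotient, with
$$\theta=\partial_{u_1}\wedge\partial_{u_2}+\partial_{u_3}\wedge\partial_{u_4}+x\partial_x\wedge\partial_y.$$
It is log symplectic and $X^s=\{x\ne0\}$ is smooth. Suppose that $Z\to X$ is a Poisson modification by a smooth variety. Hamiltonian flows lift to $Z$, so the locus in $X$ over which the map is not an isomorphism is a union of symplectic leaves. It has codimension at least two, so it consists of the singular line $\ell=\{u=x=0\}$ and finitely many sets $\{x=0,\ y=c\}$. As $X$ is $\qit$-factorial, some exceptional divisor $E$ has center $\ell$. Extend $\ord_E$ to the double cover. Then
$$a(E,X,D)+1\ge\sum_i\ord_E(u_i)\ge4\cdot\tfrac12=2.$$
So $\theta^3$ has a pole along $E$, a contradiction.
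\end{Exam}

\section{Poisson structures of rank two}

In this section the singularities of $X$ and the zeros of $\theta$ are arbitrary. We use two further results.

(d) {\em Semistable reduction} (\cite{ALT}, conjectured in \cite{AK}). Let $X_1\to B_1$ be a surjective morphism of projective varieties with geometrically integral generic fiber, and let $R\subsetneq X_1$ be closed. Then there are a projective alteration $B\to B_1$ and a projective modification $W$ of the main component of $X_1\times_{B_1}B$, as follows. Both are smooth, and they carry snc divisors $\Sigma\subset B$ and $\Sigma_W\subset W$, the latter containing the preimages of $R$ and $\Sigma$. In local coordinates adapted to these divisors, $f:W\to B$ is given by $t_i=\prod_{j\in J_i}x_j$ with the $J_i$ disjoint.

(e) Let $(W,H)$ be a $\qit$-factorial dlt pair, projective over a normal variety $\Gamma$. Suppose that it has a good minimal model over an open subset of $\Gamma$ that meets the image of every lc center. Then the MMP with scaling over $\Gamma$ ends with a good minimal model \cite[Theorem 1.1 and Corollary 2.9]{HX}.

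\begin{Thm}\label{ranktwo}
Let $(X,\theta)$ be a Poisson variety of rank two with algebraic leaves. Then there are a projective Poisson alteration $Y\to X$ and a morphism $f:Y\to B$ to a smooth variety, such that $\theta$ is tangent to the fibers of $f$ and one of the following holds at each $y\in Y$.

(i) $Y$ is the quotient of a smooth germ by a finite abelian group.

(ii) $f$ is flat at $y$, and its fiber is a surface with a rational double point at $y$.
\end{Thm}
\begin{proof}
Put $d=\dim X-2$. The field of Casimirs is algebraically closed in $\cit(X)$. Choose a projective model $B_1$ of it, a projective compactification $\bar X$ of $X$, and a projective modification $X_1$ of $\bar X$ that maps to $B_1$. Choose a proper closed subset $R\subset X_1$ outside which $X_1\to B_1$ is smooth and $\theta$ generates $\wedge^2\T_{X_1/B_1}$. Apply (d).

The functions on $B$ are algebraic over the Casimirs, so they are Casimirs on $W$. The morphism $f:W\to B$ is equidimensional with reduced fibers, hence smooth in codimension one. So $\theta$ is a rational section of $\0_W(-K_{W/B})$. Let $D_W$ be its divisor. Then $\theta$ is regular along a prime divisor exactly when the coefficient in $D_W$ is nonnegative.

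Call a divisor {\em horizontal} if it dominates $B$. Let $H$ be the reduced sum of the horizontal zeros of $\theta$. A nowhere vanishing bivector on a smooth surface acquires no zero divisor under blowups. Therefore $H$ lies over $R$, and $H\subset\Sigma_W$. In particular $H$ has simple normal crossings and all its strata dominate $B$.

Let $\Gamma$ be the normalization of the image of $W$ in $\bar X\times B$. Then $W\to\Gamma$ is birational. Over $X$, the image is a Poisson variety, because its coordinate rings are generated by functions from $X$ and Casimirs. By \cite{Ka1}, $\theta$ is regular on the part of $\Gamma$ over $X$.

Run the MMP for $K_W+H$ over $\Gamma$. Over a dense open subset of $B$, a good minimal model exists by the theory of surfaces. So by (e) the program ends with a $\qit$-factorial dlt pair $(\bar Y,H)$. Let $Y\subset\bar Y$ be the preimage of $X$, and let $D_Y$ be the divisor of $\theta$ on it. Then
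$$-(D_Y-H)\sim K_Y+H-f^*K_B$$
is nef over $\Gamma$. The push-forward of $D_Y-H$ to $\Gamma$ is effective. By the negativity lemma \cite[3.39]{KM}, $D_Y\ge H$. Thus $Y\to X$ is a Poisson alteration, and the horizontal part of $D_Y$ has support $H$.

Now fix $y\in Y$ and put $b=f(y)$. Complete the local equations of $\Sigma$ to a system of parameters $t_1,\dots,t_d$ at $b$, and set $\Sigma_b=\dv(t_1\cdots t_d)$. Over a neighborhood of $b$, the divisor $H+f^*\Sigma_b$ on $W$ is reduced with simple normal crossings. Our program is relative to $B$, so it is also an MMP for this boundary. Hence $(Y,H+f^*\Sigma_b)$ is dlt near $y$. Let $r$ be the number of its boundary components through $y$. Each $t_i$ contributes at least one, so $r\ge d$.

Suppose that $r>d$, and apply Lemma \ref{cover}. The stratum $\{x_1=\dots=x_r=0\}$ is normal of dimension at most one, hence smooth. It has codimension $r$ and is cut out by $r$ equations. So $Y'$ is smooth along it, and the $x_i$ are part of a coordinate system. This is case (i).

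Suppose that $r=d$. Then $y\notin H$, and each $\dv(t_i)$ is a prime divisor near $y$. By Lemma \ref{cover} with $Y'=Y$, the fiber of $f$ is a klt surface near $y$. As $Y$ is Cohen--Macaulay, $f$ is flat there.

We claim that $D_Y$ is Cartier at $y$. A component $E$ through $y$ is not horizontal. It is a divisor on $W$, so it dominates a prime divisor $E_B\subset B$. If $E_B\subset\Sigma$, then $E$ is one of the $\dv(t_i)$ near $y$. Otherwise $E=f^*E_B$, because the fibers of $W\to B$ outside $\Sigma$ are smooth and connected. This proves the claim.

Hence $K_Y$ is Cartier at $y$, and the fiber is Gorenstein and klt. So either it is smooth at $y$, and then $Y$ is smooth, or we are in case (ii).
\end{proof}

\begin{Rque}\rm
The theorem fails in higher rank. The minimal nilpotent orbit of $E_8$ is simply connected, and its closure is factorial and terminal. A Poisson alteration of the closure is \'etale over the orbit, hence birational and crepant. If it is projective, it is therefore an isomorphism. The vertex is neither a quotient singularity nor a hypersurface singularity.
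\end{Rque}

The points of type (ii) are removed locally by Brieskorn's simultaneous resolution. In dimension three this can be done globally.

\begin{Cor}\label{three}
A threefold with a nonzero Poisson structure and a nonconstant Casimir has a Poisson alteration by an orbifold.
\end{Cor}
\begin{proof}
Take $f:Y\to B$ as in the preceding proof. Here $B$ is a curve.

The generic fiber has no point of type (ii). Indeed, at such a point $\theta$ would generate the anticanonical sheaf of a rational double point, so no divisor over the point could be a zero of $\theta$. Its preimage in the generic fiber of $W$ would then be disjoint from $H$. Only $(-1)$-curves would have been contracted to it, so it would be smooth. Hence the points of type (ii) form a finite set $\Lambda$.

Choose a finite cover of smooth curves $B'\to B$ whose ramification indices over $f(\Lambda)$ are sufficiently divisible. Since $\theta$ is tangent to the fibers, it lifts to $Y\times_BB'$. At the points over $\Lambda$ there is a simultaneous resolution \cite[4.28]{KM}. It is small, so $\theta$ lifts to it.

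Outside $\Lambda$, the variety $Y$ has smooth charts, \'etale in codimension one, on which $f$ is $t=x_1\cdots x_j$. There $\theta=a\,v\wedge w$, where $a$ is holomorphic and $v,w$ form a basis of the relative logarithmic vector fields. After base change the chart becomes $\{x_1\cdots x_j=s^m\}$, and $v,w$ are still vector fields on it. Take its functorial resolution \cite[Chapter 3]{Ko1}. This commutes with local analytic isomorphisms. So the flows of $v$ and $w$ lift, and hence so does $\theta$. For the same reason the finite groups of the charts act on the resolutions, and the quotients glue to the required orbifold.
\end{proof}

The last proof takes a root of a Casimir. When the leaves are transcendental this may be impossible, and then nothing replaces it.

\begin{Thm}\label{counter}
There is a projective Poisson threefold that has no Poisson alteration by an orbifold.
\end{Thm}
\begin{proof}
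Let $A$ be an abelian surface and $\xi$ a constant vector field tangent to no algebraic curve. Take local coordinates $(z,t)$ at a point, with $\xi=\partial_z$. In a sufficiently ample linear system, choose a reduced curve $C$ with local equation
$$g=z^2+t^3+(\text{terms of order}\ge4).$$
Let $X$ be the blowup of $A\times\pit^1$ along $C\times\{0\}$, and let $y$ be the coordinate on $\pit^1$. The charts of $X$ are smooth or of the form $\{xy=g\}$ with $g$ a local equation of $C$, so $X$ is normal. The Poisson structure $\theta=\xi\wedge y\partial_y$ vanishes on the center, so it lifts to $X$ by \cite[Proposition 2.1]{Fu}. On the chart $\{xy=g\}$ over the cusp, $t$ is a local holomorphic Casimir and
$$\{z,y\}=y,\qquad\{z,x\}=-x,\qquad\{x,y\}=\partial g/\partial z.$$

Let $P$ be the origin of this chart. It is an isolated singular point of $X$ and an isolated zero of $\theta$. By the Morse lemma with parameter $t$, the germ of $X$ with its divisor $\{t=0\}$ is isomorphic to $\{xy=z^2+t^3\}$ with the same divisor. This germ is analytically factorial, since the cusp is irreducible. Its link is simply connected \cite{Mil}.

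Let $h:Z\to X$ be a Poisson alteration, and let $R\subset X$ be the image of the locus where $h$ is not a local isomorphism. It is a proper algebraic subset. Hamiltonian flows lift to $Z$, so they preserve $R$. Suppose that $R$ has a component of positive dimension through $P$. This component contains a local leaf, so it is a surface tangent to the leaves, and $t$ vanishes on it near $P$. Its image in $A$ is then an algebraic curve tangent to $\xi$, which is absurd.

So $h$ is finite \'etale over a punctured neighborhood of $P$, which we may take simply connected. Hence each component $Z_1$ of the preimage of the full neighborhood is a modification of it, and an isomorphism outside $P$.

Suppose that $Z_1$ contains an exceptional divisor $E$. The form $v=dy\wedge dz\wedge dt/y$ generates the canonical sheaf at $P$, and $i_\theta v=\pm dt$. Therefore
$$\ord_E\theta=\ord_E(dt)-a(E,X)=\ord_E(t)-1-a(E,X).$$
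The surface $\{t=0\}$ has an $A_1$ singularity. By inversion of adjunction \cite[5.50]{KM}, the pair $(X,\{t=0\})$ is plt at $P$. So the integer $a(E,X)-\ord_E(t)$ is nonnegative, and $\theta$ has a pole along $E$. This is a contradiction.

Thus $Z_1$ is a small modification of a factorial germ, hence an isomorphism. A singular germ with simply connected link is not a quotient singularity. So $Z$ is not an orbifold.
\end{proof}

The obstruction in Theorem \ref{counter} comes from a local Casimir, and a generically symplectic variety has no nonconstant ones. We do not know whether the first assertion of Corollary \ref{criterion} holds for all generically symplectic varieties.

\end{document}
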